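\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{pitt}{Pitt's inequality in $L^p$ (Herbst)}
\newtheorem*{beck}{Besov error estimate (Beckner)}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\def\mysection#1{\par\bigskip\noindent{\bf #1.}\par\nobreak\smallskip}
\def\R{{\mathbb R}}
\def\Sch{{\mathcal S}}
\def\B{{\mathcal B}}
\def\ep{\varepsilon}
\def\Re{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{Optimal error terms for Pitt's inequality in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The error in the sharp $L^p$ form of Pitt's inequality for the fractional
Laplacian is computed exactly, and is bounded below by a weak $L^q$ norm with
the best constant, for all $1<p<\infty$ and all orders $0<s<n/p$. For $p=2$
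this adds an optimal term to Beckner's Besov error estimate. Further results are
a sharp remainder for logarithmic uncertainty, the optimal exponent $2p$ in the
Cianchi--Ferone stability inequality, and the best constant for the logarithmic
remainder on a ball.
\end{abstract}
\maketitle

Pitt's inequality for the fractional Laplacian has a known best constant and no
extremal function, so one may ask what its error controls. Beckner \cite{B12}
showed that in $L^2$ it controls a weighted Besov norm of a fractional
derivative. Recent work \cite{BGS} shows that for orders below one it also
controls the weak $L^q$ distance to the formal extremals, with an unspecified
constant. This paper gives a single estimate that contains both results, holds
in every $L^p$ and for every admissible order, and has the best constant. By
dilation invariance the fractional integral becomes an average on the
multiplicative group. That average is an infinite product of first-order
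averages, and each factor loses an amount proportional to its variance. The
same method settles the question from \cite{BGS} of the optimal stability
exponent for the classical Hardy inequality. The paper also supplies the
remainder formula and the logarithmic improvement for $p\ne2$ that are asked
for in \cite{DI}.

\mysection{1. Pitt's inequality}

Throughout, $n\ge1$, $1<p<\infty$, $0<s<n/p$, and
\[
a=\frac n{p'},\qquad b=\frac np,\qquad \frac nq=b-s,\qquad
\omega=|S^{n-1}|,\qquad d\nu=\frac{dx}{|x|^n}.
\]
The operator $\Lambda=(-\Delta/4\pi^2)^{1/2}$ has Fourier multiplier $|\xi|$,
$f^*$ is the radial decreasing rearrangement of $|f|$, and
$\psi=\Gamma'/\Gamma$. For $0\le t\le s$ put
\begin{gather*}
H_t=\pi^t\,\frac{\Gamma(\frac a2)\,\Gamma(\frac{b-t}2)}
{\Gamma(\frac b2)\,\Gamma(\frac{a+t}2)},\qquad
K_t=\frac{4\omega^2\sigma_t^2}{p'},\\
\sigma_t^2=\tfrac14\Big[\psi'\big(\tfrac{b-s}2\big)-\psi'\big(\tfrac{b-t}2\big)
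+\psi'\big(\tfrac{a+t}2\big)-\psi'\big(\tfrac{a+s}2\big)\Big].
\end{gather*}
To a function $f$ associate
\[
u_t=\frac{H_s}{H_t}\,|x|^{b-t}\Lambda^{s-t}f,\qquad N_t=\int|u_t|^p\,d\nu,
\]
so that $N_0=H_s^p\int|\Lambda^sf|^p\,dx$ and $N_s=\int|x|^{-sp}|f|^p\,dx$.
Smoothness is measured by the weighted Besov form
\begin{gather*}
\B_t=\frac1\omega\int_{\R^n\times\R^n}
\frac{F(u_t(x),u_t(y))}{|x-y|^n}\,|x|^{-a-t}|y|^{-b+t}\,dx\,dy,\\
F(v,w)=|w|^p-|v|^p-p|v|^{p-2}\Re\,\bar v(w-v).
\end{gather*}
For $p=2$, $F(v,w)=|v-w|^2$. For every $p$, homogeneity and continuity give
\begin{equation}\label{eq:F}
F(v,w)\ge F(|v|,|w|)\ge c_p\big(|v|^{p/2}-|w|^{p/2}\big)^2,\qquad c_p>0 .
\end{equation}
Size is measured against the formal extremal $|x|^{-n/q}$: for $0<d\le\infty$,
\[
[f]_d=\sup_{R>0}\frac{\int|f|\,W_R\,dx}{\int|x|^{-n/q}\,W_R\,dx},\qquad
W_R(x)=\min\{1,(R/|x|)^{n+d}\},
\]
where for $d=\infty$, $W_R$ is the indicator function of the ball $|x|\le R$.
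Writing $W_R$ as a superposition of indicators of balls, one sees that
\begin{equation}\label{eq:equiv}
[f^*]_d\le[f^*]_\infty\le\sup_x|x|^{n/q}f^*(x)\le C\,[f^*]_d .
\end{equation}
Thus $[f^*]_d$ is an equivalent norm on weak $L^q$.

\begin{thm}\label{main}
For $f\in\Sch(\R^n)$ and $0\le t\le s$,
\begin{equation}\label{eq:exact}
N_0-N_t=\int_0^t\B_r\,dr .
\end{equation}
For $0\le t<s$,
\begin{equation}\label{eq:main}
H_s^p\int_{\R^n}|\Lambda^sf|^p\,dx\ \ge\ \int_0^t\B_r\,dr
+\bigg[\Big(\int_{\R^n}|x|^{-sp}|f|^p\,dx\Big)^2
+K_t\,[f]_{s-t}^{2p}\bigg]^{1/2}.
\end{equation}
When $t=0$, $f$ may be replaced by $f^*$ on the right:
\begin{equation}\label{eq:star}
\Big(H_s^p\int_{\R^n}|\Lambda^sf|^p\,dx\Big)^2\ \ge\
\Big(\int_{\R^n}|x|^{-sp}(f^*)^p\,dx\Big)^2+K_0\,[f^*]_s^{2p}.
\end{equation}
The constants $K_t$ in \eqref{eq:main} and $K_0$ in \eqref{eq:star} are best
possible for all $n,p,s,t$.
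\end{thm}

Two earlier results give the setting. The first is from \cite{H}; see also
\cite{B95,B08,Y}.

\begin{pitt}
For $f\in\Sch(\R^n)$, with best constant,
\[
\int_{\R^n}|x|^{-sp}|f|^p\,dx\le H_s^p\int_{\R^n}|\Lambda^sf|^p\,dx .
\]
\end{pitt}

Formula \eqref{eq:exact} with $t=s$ is the exact error in this inequality. For
$p=2$ and $s=\alpha/2$ the constant is
$C_\alpha=\pi^\alpha[\Gamma(\frac{n-\alpha}4)/\Gamma(\frac{n+\alpha}4)]^2$, and
the main theorem of \cite{B12} reads as follows.

\begin{beck}
Let $0<\beta<2$, $\beta\le\alpha<n$ and
$g=|x|^{(n-\beta)/2}\Lambda^{(\alpha-\beta)/2}f$. Then
\[
C_\alpha\int|\xi|^\alpha|\hat f|^2d\xi\ge\int|x|^{-\alpha}|f|^2dx
+\frac{C_\alpha}{D_\beta}\iint\frac{|g(x)-g(y)|^2}{|x-y|^{n+\beta}}\,
\frac{dx\,dy}{(|x||y|)^{(n-\beta)/2}},
\]
where $D_\beta=\frac4\beta\pi^{\frac n2+\beta}\,
\Gamma(1-\frac\beta2)/\Gamma(\frac{n+\beta}2)$.
\end{beck}

Equality holds here when $\alpha=\beta$; that is the ground state
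representation of Frank, Lieb and Seiringer \cite{FLS}. Applied to
$\Lambda^{(\alpha-\beta)/2}f$, the representation shows that Beckner's last term
equals $N_0-N_{\beta/2}$. By \eqref{eq:exact} this is
$\int_0^{\beta/2}\B_r\,dr$. Hence for $\beta<\alpha$ his estimate is the case
$p=2$, $t=\beta/2<1$ of \eqref{eq:main} with the term $K_t[f]_{s-t}^{2p}$
deleted.

The proof of Theorem~\ref{main} rests on an inequality on the line.

\begin{lem}\label{line}
Let $0\le h_1<h_0$, and let $w\in W^{1,p}(\R)$ satisfy $w\ge0$ and
$w+h_0w'\ge0$. Then
\[
\|w+h_0w'\|_p^{2p}-\|w+h_1w'\|_p^{2p}
\ge\frac4{p'}\,(h_0^2-h_1^2)\,\|w\|_\infty^{2p}.
\]
For $p=2$ this holds for all real $w\in W^{1,2}(\R)$.
\end{lem}

\begin{proof}
Put $k=p-1$ and $\Phi(R)=k(R-1)/(R^k-1)$, with $\Phi(1)=1$. We first show that
\begin{equation}\label{eq:point}
R^p\ge\Phi(R)+\tfrac{3k+1}2\,(R-1),\qquad R>0 .
\end{equation}
Let $\ell=\ln R\neq0$ and $A=R^k(R^k-1)/(k\ell)$. Then
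\begin{gather*}
A=R^{3k/2}\,\frac{\sinh(k\ell/2)}{k\ell/2}\ge R^{3k/2}\ge1+\tfrac32(R^k-1),\\
\frac{R\ell}{R-1}=\frac\ell2\coth\frac\ell2+\frac\ell2\ge1+\frac\ell2 .
\end{gather*}
Therefore
\[
\frac{R^p}{\Phi(R)}=A\,\frac{R\ell}{R-1}\ge A+\frac{R^k(R^k-1)}{2k}
\ge1+\Big(\frac32+\frac1{2k}\Big)(R^k-1),
\]
and multiplication by $\Phi(R)$ gives \eqref{eq:point}.

For $0<h<h_0$ let $N(h)=\|w+hw'\|_p^p$. Since $w'=0$ almost everywhere on
$\{w=0\}$, all integrals may be taken over $\{w>0\}$, where $R=1+hw'/w$ is
positive. Since $\int w^p(R-1)=h\int w^kw'=0$, we have by \eqref{eq:point}
\[
N(h)\ge\int w^p\,\Phi(R),\qquad
N'(h)=\frac ph\int w^p(R^k-1)(R-1)=\frac{pk}h\int w^p\,\frac{(R-1)^2}{\Phi(R)} .
\]
By the Cauchy--Schwarz inequality,
\[
N(h)N'(h)\ge pkh\Big(\int w^k|w'|\Big)^2
\ge pkh\Big(\frac2p\|w\|_\infty^p\Big)^2=\frac{4h}{p'}\,\|w\|_\infty^{2p}.
\]
Now integrate from $h_1$ to $h_0$. For $p=2$ use instead
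$N(h)=\|w\|_2^2+h^2\|w'\|_2^2$ and $\|w\|_\infty^2\le\|w\|_2\|w'\|_2$.
\end{proof}

Call convolution with a probability measure on $\R$ an \emph{average}. Averages
commute, preserve positivity, and contract every $L^r(\R)$. The multiplier of an
average is the factor by which it multiplies $e^{i\tau z}$. For $0<c\le c'\le\infty$,
$c<\infty$, let
\[
E_cu(z)=c\int_0^\infty e^{-ch}u(z-h)\,dh,\qquad
Q_{c,c'}=\frac c{c'}\,I+\Big(1-\frac c{c'}\Big)E_c .
\]
If $w=E_cu$, then $u=w+w'/c$ and $Q_{c,c'}u=w+w'/c'$. In particular
$E_{c'}Q_{c,c'}=E_c$. For $u\ge0$, Lemma~\ref{line} becomes
\begin{equation}\label{eq:step}
\|u\|_p^{2p}-\|Q_{c,c'}u\|_p^{2p}
\ge\frac4{p'}\Big(\frac1{c^2}-\frac1{c'^2}\Big)\|E_cu\|_\infty^{2p}.
\end{equation}
For $c,d>0$ let $G_{c,d}$ be the average whose density is proportional to
$e^{-ch}(1-e^{-2h})^{d/2-1}$ on $h>0$. By the beta integral, its multiplier is
\[
\frac{\Gamma(\frac{c+i\tau}2)\,\Gamma(\frac{c+d}2)}
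{\Gamma(\frac{c+d+i\tau}2)\,\Gamma(\frac c2)},
\]
and so its variance is
\[
V(c,d)=\tfrac14\Big[\psi'\big(\tfrac c2\big)-\psi'\big(\tfrac{c+d}2\big)\Big]
=\sum_{j\ge0}\Big[\frac1{(c+2j)^2}-\frac1{(c+d+2j)^2}\Big].
\]

\begin{lem}\label{beta}
Let $u\in L^p(\R)$ be non-negative, or merely real if $p=2$. Then
\[
\|u\|_p^{2p}-\|G_{c,d}u\|_p^{2p}
\ge\frac4{p'}\,V(c,d)\,\|E_{c+d}G_{c,d}u\|_\infty^{2p}.
\]
If $d\ge2$, the factor $E_{c+d}$ may be omitted.
\end{lem}

\begin{proof}
Let $v_j=G_{c+2j,d}u$. Comparison of multipliers gives
$v_j=Q_{c+2j,c+d+2j}v_{j+1}$. Hence $Z=E_{c+d}v_0$ equals $E_cv_1$. Since
$E_c=Q_{c,c+2j}E_{c+2j}$ and $v_1$ is an average of $v_{j+1}$, the function $Z$
is an average of $E_{c+2j}v_{j+1}$ for every $j\ge0$. By \eqref{eq:step},
\[
\|v_{j+1}\|_p^{2p}-\|v_j\|_p^{2p}\ge\frac4{p'}
\Big[\frac1{(c+2j)^2}-\frac1{(c+d+2j)^2}\Big]\|Z\|_\infty^{2p}.
\]
Sum over $j$ and use $\|v_j\|_p\le\|u\|_p$.

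If $d\ge2$, then $G_{c,d}=E_cG_{c+2,d-2}$, with $G_{c+2,0}=I$, and
$V(c,d)=c^{-2}+V(c+2,d-2)$. Apply the first part to $G_{c+2,d-2}$, noting that
$G_{c,d}u$ is an average of $E_{c+d}G_{c+2,d-2}u$. Then apply \eqref{eq:step}
with $c'=\infty$ to $G_{c+2,d-2}u$, and add.
\end{proof}

A superscript $+$ will denote these operators themselves, and a superscript
$-$ their reflections under $h\to-h$, for which the same estimates hold.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: dilation invariance.}
Call a kernel \emph{invariant} if it depends only on $|x|/|y|$ and the angle
between $x$ and $y$. The two marginals of an invariant kernel with respect to
$\nu$ are equal to the same constant. Radial functions will be regarded as
functions of $z=\ln|x|$.

For $0<d<n$, $\Lambda^{-d}$ is convolution with $\gamma_d|x|^{d-n}$, where
$\gamma_d=\pi^{d-n/2}\Gamma(\frac{n-d}2)/\Gamma(\frac d2)$. Hence for
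$t<r\le s$, $u_r(x)=\int P_{t,r}(x,y)u_t(y)\,d\nu(y)$ with the invariant kernel
\[
P_{t,r}(x,y)=\gamma_{r-t}\,\frac{H_t}{H_r}\,
\frac{|x|^{b-r}|y|^{a+t}}{|x-y|^{n-r+t}} .
\]
Use the classical formula
\[
\Lambda^{-d}|x|^{-\lambda}=\pi^d\,
\frac{\Gamma(\frac{n-\lambda}2)\,\Gamma(\frac{\lambda-d}2)}
{\Gamma(\frac\lambda2)\,\Gamma(\frac{n-\lambda+d}2)}\,|x|^{d-\lambda},
\qquad d<\Re\lambda<n,
\]
with $\lambda=b-t-i\tau$ and $d=r-t$. It shows that on radial functions
\begin{equation}\label{eq:factor}
P_{t,r}=G^+_{a+t,\,r-t}\;G^-_{b-r,\,r-t}.
\end{equation}
In particular both marginals of $P_{t,r}$ equal $1$, and therefore
\begin{equation}\label{eq:jensen}
N_t-N_r=\iint F(u_r(x),u_t(y))\,P_{t,r}(x,y)\,d\nu(x)\,d\nu(y).
\end{equation}
Formula \eqref{eq:exact} is the infinitesimal version of this identity and is
proved in the Appendix. Given \eqref{eq:exact}, inequality \eqref{eq:main} is
equivalent to
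\begin{equation}\label{eq:reduced}
N_t^2-N_s^2\ge K_t\,[f]_{s-t}^{2p}.
\end{equation}

\emph{Step 2: proof of \eqref{eq:reduced}.}
Let $d=s-t$, and let $m$ be the probability density on $\R$ of the average
$P_{t,s}$ in \eqref{eq:factor}. Its variance is
$V(a+t,d)+V(b-s,d)=\sigma_t^2$. Let $U(z)$ be the $L^p$ mean of $u_t$ over the
sphere $|x|=e^z$, with normalized measure. By Young's inequality on the sphere
and Minkowski's inequality, the $L^p$ mean of $u_s$ is at most $m*U$. Thus
\[
N_t=\omega\|U\|_p^p,\qquad N_s\le\omega\|m*U\|_p^p .
\]
The density of $E_c^+E_{c'}^-$ is proportional to $\min\{e^{-ch},e^{c'h}\}$. If
$v$ is the spherical mean of $|u_s|$, polar coordinates therefore give
\begin{equation}\label{eq:norms}
[f]_{d}=\|E^+_{a+s}E^-_{b-t}v\|_\infty,\qquad
[f]_\infty=\|E^+_{a+s}v\|_\infty .
\end{equation}
Hence $[f]_d\le\|Z\|_\infty$, where $Z=E^+_{a+s}E^-_{b-t}(m*U)$.

Let $U_1=G^-_{b-s,d}U$, so that $m*U=G^+_{a+t,d}U_1$. The function $Z$ is an
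average of $E^-_{b-t}U_1$ and also of $E^+_{a+s}(m*U)$. So Lemma~\ref{beta}
gives
\begin{align*}
\|U\|_p^{2p}-\|U_1\|_p^{2p}&\ge\tfrac4{p'}\,V(b-s,d)\,\|Z\|_\infty^{2p},\\
\|U_1\|_p^{2p}-\|m*U\|_p^{2p}&\ge\tfrac4{p'}\,V(a+t,d)\,\|Z\|_\infty^{2p}.
\end{align*}
Adding these proves \eqref{eq:reduced}. The argument used only that
$u_t\in L^p(\nu)$ and $u_s=P_{t,s}u_t$.

\emph{Step 3: rearrangement.}
Let $\tilde f=\Lambda^{-s}[(\Lambda^sf)^*]$. This function is radial decreasing
and has the same $N_0$ as $f$. By the Riesz rearrangement inequality
\cite[Theorem 3.7]{LL}, $\int_E|f|\le\int_{E^*}\tilde f$ for every set $E$ of
finite measure. Hence $\int f^*W\le\int\tilde fW$ for every radial decreasing
$W\ge0$. Take $W=W_R$, and then take $W=|x|^{-sp}(f^*)^{p-1}$ and use H\"older's
inequality. This gives
\begin{equation}\label{eq:rearr}
[f^*]_d\le[\tilde f]_d\quad(0<d\le\infty),\qquad
\int|x|^{-sp}(f^*)^p\le\int|x|^{-sp}\tilde f^{\,p}.
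\end{equation}
So \eqref{eq:star} follows from Step 2 applied to $\tilde f$ with $t=0$.

\emph{Step 4: optimality.}
Take a real $\zeta\in C_c^\infty(\R)$, $\zeta\not\equiv0$, and put
\[
\chi=\zeta^2,\qquad g=\chi^{p/2},\qquad f_\ep(x)=|x|^{-n/q}\chi(\ep\ln|x|).
\]
Then $u_s(z)=\chi(\ep z)$ and $m*u_t=u_s$, where $u_t\in L^1(\R)$ by
\eqref{eq:decay} below. Let $\mu$ be the mean of $m$ and $\hat m$ its
multiplier. The function $e^{-i\mu\tau}/\hat m(\tau)$ is smooth and equals
$1+\frac12\sigma_t^2\tau^2+O(\tau^3)$ near $0$. By Stirling's formula, it and
all its derivatives have polynomial growth. Hence, as $\ep\to0$,
\[
u_t(z/\ep-\mu)=\chi(z)-\tfrac12\ep^2\sigma_t^2\chi''(z)+O(\ep^3)
\qquad\text{in }\Sch(\R).
\]
The functional $\|\cdot\|_p^p$ is differentiable on $L^p$, and
$-\frac p2\int\chi^{p-1}\chi''=\frac2{p'}\|g'\|_2^2$. Therefore
\begin{equation}\label{eq:test}
N_s=\frac\omega\ep\,\|g\|_2^2,\qquad
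N_t-N_s=\frac{2\omega\sigma_t^2}{p'}\,\ep\,\|g'\|_2^2+o(\ep).
\end{equation}
Thus $N_t^2-N_s^2\to K_t\|g\|_2^2\|g'\|_2^2$, while
$[f_\ep]_d^{2p}\to\|g\|_\infty^4$ by \eqref{eq:norms}. The functions $g$ are
dense among the non-negative functions of $W^{1,2}(\R)$. For $e^{-|z|}$ all
three norms equal $1$, so $K_t$ cannot be increased in \eqref{eq:reduced}.
Passing from $f$ to $f^*$ does not decrease $N_s$ or $[f]_s$, so $K_0$ is also
optimal in \eqref{eq:star}.
\end{proof}

\mysection{2. The Marcinkiewicz norm and logarithmic uncertainty}

The most familiar norm on weak $L^q$ is
\[
\|f\|_{q,w}=\sup_E|E|^{-1/q'}\int_E|f|\,dx=q'(\omega/n)^{1/q}\,[f^*]_\infty .
\]
By \eqref{eq:equiv}, it would be stronger to have \eqref{eq:star} with this
norm, namely
\begin{equation}\label{eq:marc}
N_0^2\ge\Big(\int_{\R^n}|x|^{-sp}(f^*)^p\,dx\Big)^2+K\,[f^*]_\infty^{2p}
\end{equation}
with $K=K_0$. This is true in $L^2$, but not for all $p$ and $s$.

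\begin{thm}\label{marc}
Consider \eqref{eq:marc} for $f\in\Sch(\R^n)$.

{\rm(i)} If $p=2$ or $s\ge2$, it holds with $K=K_0$, and this constant is best.

{\rm(ii)} For all $p,s$ and every $K<K_0$ there is $\delta>0$ such that it holds
whenever $\int|x|^{-sp}(f^*)^p\,dx\ge(1-\delta)N_0$. For $K>K_0$ there is no
such $\delta$.

{\rm(iii)} If $s=n/p^2$ and $p$ is large, it fails with $K=K_0$.
\end{thm}

Written out for $p=2$, part (i) gives the following for the whole range
$0<\alpha<n$, with $q=2n/(n-\alpha)$ and with best constant:
\begin{equation}\label{eq:pitt2}
\begin{split}
&\Big(C_\alpha\int|\xi|^\alpha|\hat f|^2\,d\xi\Big)^2
-\Big(\int|x|^{-\alpha}|f|^2\,dx\Big)^2\\
&\qquad\ge\frac{(n+\alpha)^4}{32\,n^2}\Big(\frac\omega n\Big)^{2\alpha/n}
\Big[\psi'\Big(\frac{n-\alpha}4\Big)-\psi'\Big(\frac{n+\alpha}4\Big)\Big]
\|f\|_{q,w}^4 .
\end{split}
\end{equation}

\begin{proof}
The optimality statements follow from Step 4, where $N_s/N_0\to1$. For the
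inequalities in (i) and (ii), \eqref{eq:rearr} allows us to replace $f$ by
$\tilde f$. Write $u=u_0\ge0$ and $v=u_s=m*u$, so that
$[f]_\infty=\|E^+_{a+s}v\|_\infty\le\|v\|_\infty$.

(i) If $s\ge2$, repeat Step 2 with $Z=v$, using the last assertion of
Lemma~\ref{beta}. If $p=2$, then $a=b=n/2$, and by \eqref{eq:factor} the
multiplier of $m$ has the same modulus as that of $G^+_{n/2-s,\,2s}$. Hence
$v=G^+_{n/2-s,\,2s}\,\tilde u$ for a real $\tilde u$ with
$\|\tilde u\|_2=\|u\|_2$. Apply Lemma~\ref{beta} to $\tilde u$. Here
$c+d=a+s$ and $V(n/2-s,2s)=\sigma_0^2$, which is what is required.

(ii) If the claim is false, there are radial decreasing functions $f_j$ with
\[
N_s/N_0\to1,\qquad N_0^2-N_s^2<K\|v_j\|_\infty^{2p}.
\]
Normalize and dilate so that $\|v_j\|_\infty=1$ and $v_j(0)\to1$. By
\eqref{eq:reduced} and \eqref{eq:equiv}, $N_0^2-N_s^2$ is bounded below by a
positive constant. Hence $N_0\to\infty$, and $N_0-N_s\le K/N_0\to0$.

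The density $m$ is bounded below on bounded intervals. So \eqref{eq:jensen} and
\eqref{eq:F} show that $v_j(z)^{p/2}-u(z')^{p/2}\to0$ in $L^2_{\rm loc}(\R^2)$,
where $u$ is the function associated with $f_j$. A subsequence of $v_j$
therefore converges almost everywhere to a constant, which is at most $1$.
Since $f_j$ is decreasing, $v_j(z)\ge e^{nz/q}v_j(0)$ for $z<0$, and the
constant is $1$. Now \eqref{eq:norms} gives $[f_j]_s\to1$. Then
\eqref{eq:reduced} gives $K_0\le K$, a contradiction.

(iii) Fix $f\in C_c^\infty(\R^n)$ with $0\le f\le1$ and $f=1$ on the unit ball.
Let $p\to\infty$ with $s=n/p^2$. Since
$\|\Lambda^sf-f\|_\infty\le\int\big||\xi|^s-1\big|\,|\hat f|=O(s)$, we have
\[
\|\Lambda^sf\|_p^p\le(1+O(s))^{p-2}\|\Lambda^sf\|_2^2=O(1).
\]
Also $H_s=\frac b{b-s}(1+O(s))=p'(1+O(s))$. Hence $N_0$ stays bounded. On the
other hand $[f^*]_\infty^{2p}\ge(1-1/q)^{2p}\ge(1-1/p)^{2p}$ stays away from
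zero, and $\sigma_0^2\ge(b-s)^{-2}-b^{-2}\ge2p/n^2$ tends to infinity.
\end{proof}

Beckner \cite{B95} differentiated Pitt's inequality at $\alpha=0$ to show that
\[
\mathcal L(f)=\int\ln|x|\,|f|^2dx+\int\ln|\xi|\,|\hat f|^2d\xi
-\big(\psi(n/4)-\ln\pi\big)\int|f|^2dx
\]
is non-negative. The same operation on \eqref{eq:pitt2} gives a sharp lower
bound.

\begin{cor}
For $f\in\Sch(\R^n)$, with best constant,
\[
\|f\|_2^2\ \mathcal L(f)\ge\frac{n^2}{128}\,|\psi''(n/4)|\ \|f\|_{2,w}^4 .
\]
\end{cor}

\begin{proof}
Divide \eqref{eq:pitt2} by $2\alpha$ and let $\alpha\to0$.

For optimality take $f=|x|^{-n/2}\chi(\ep\ln|x|)$. Since
$1-|\hat m(\tau)|^2\le\sigma_0^2\tau^2$, Plancherel's theorem gives
$N_0-N_s\le\omega\sigma_0^2\|u_0'\|_{L^2(\R)}^2$. Divide by $\alpha=2s$ and let
$\alpha\to0$, using \eqref{eq:decay} for dominated convergence. The result is
$\mathcal L(f)\le\frac\omega8|\psi''(n/4)|\,\ep\|\chi'\|_2^2$. Moreover
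$\|f\|_2^2=\omega\|\chi\|_2^2/\ep$ and
$\liminf_{\ep\to0}\|f\|_{2,w}\ge2(\omega/n)^{1/2}\|\chi\|_\infty$. Let $\chi$
approach $e^{-|z|}$.
\end{proof}

\mysection{3. Hardy's inequality and the stability exponent}

Lemma~\ref{line} also applies directly to the gradient.

\begin{thm}\label{grad}
Let $1<p<n$ and $\lambda=(n-p)/p$. For $f\in C_c^\infty(\R^n)$, with best
constant,
\[
\Big(\lambda^{-p}\int|\nabla f|^p\,dx\Big)^2\ge
\Big(\int|x|^{-p}(f^*)^p\,dx\Big)^2
+\frac{4\omega^2}{p'\lambda^2}\Big(\sup_x|x|^\lambda f^*(x)\Big)^{2p}.
\]
\end{thm}

\begin{proof}
Let $w(z)=e^{\lambda z}f^*(e^z)$. Then $w-w'/\lambda\ge0$. By the
P\'olya--Szeg\H o inequality,
$\lambda^{-p}\int|\nabla f|^p\ge\omega\|w-w'/\lambda\|_p^p$. Apply
Lemma~\ref{line} to $w(-z)$ with $h_0=1/\lambda$ and $h_1=0$. Optimality follows
from Step 4 with $s=1$ and with $m$ the density of $E_\lambda^-$, whose variance
is $\lambda^{-2}$.
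\end{proof}

Cianchi and Ferone \cite{CF} measure the distance to the formal extremals by
\[
\operatorname{dist}(f)=\inf_c\big\|f-c|x|^{-n/q}\big\|_{L^{q,\infty}}
\big/\|f\|_{L^{q,p}} .
\]
For the gradient inequality they bounded the relative error below by a multiple
of $\operatorname{dist}(f)^{2q}$. Banerjee, Ganguly and Sahu \cite{BGS} obtained
the exponent $\max\{4,2p\}$ and left its optimality open. It turns out to be
optimal exactly when $p\ge2$.

\begin{cor}
Let $X=H_s^p\int|\Lambda^sf|^p\,dx$, or let $s=1$ and
$X=\lambda^{-p}\int|\nabla f|^p\,dx$. There is $c=c(n,p,s)>0$ such that for all
non-zero $f\in C_c^\infty(\R^n)$,
\[
X\ge\big(1+c\operatorname{dist}(f)^{2p}\big)\int|x|^{-sp}|f|^p\,dx .
\]
The exponent $2p$ cannot be lowered for any $n,p,s$.
\end{cor}

\begin{proof}
The integral $Y=\int|x|^{-sp}(f^*)^p$ is a constant multiple of
$\|f\|_{L^{q,p}}^p$, and $Y\ge\int|x|^{-sp}|f|^p$. The ratio
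$\rho=\|f\|_{L^{q,\infty}}/\|f\|_{L^{q,p}}$ is bounded and is at least
$\operatorname{dist}(f)$. Inequality \eqref{eq:star} or Theorem~\ref{grad} gives
$X\ge Y(1+c\rho^{2p})^{1/2}$, which implies the estimate.

For $f_\ep$, the relative error is $O(\ep^2)$ by \eqref{eq:test}, and
$Y\le X=O(1/\ep)$. Since $f_\ep$ has compact support,
$\|f_\ep-c|x|^{-n/q}\|_{L^{q,\infty}}\gtrsim|c|$. By the quasi-triangle
inequality this norm is then $\gtrsim\|f_\ep\|_{L^{q,\infty}}\gtrsim1$. Hence
$\operatorname{dist}(f_\ep)^p\gtrsim\ep$, which excludes every exponent below
$2p$.
\end{proof}

\mysection{4. Logarithmic remainders}

The variance $\sigma_0^2$ also determines the optimal improvement on a ball.

\begin{thm}\label{log}
There is $L=L(n,p,s)$ such that for every $f\in C_c^\infty(\R^n)$ supported in
$|x|<1$,
\[
H_s^p\int_{\R^n}|\Lambda^sf|^p\,dx\ge\int_{|x|<1}
\Big[1+\frac{\sigma_0^2}{2p'}\,\frac1{(L-\ln|x|)^2}\Big]
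\frac{|f|^p}{|x|^{sp}}\,dx .
\]
For no $L>0$ does this hold with a constant larger than $\sigma_0^2/2p'$.
\end{thm}

\begin{proof}
Write $P=P_{0,s}$, $u=u_0$, $v=Pu$, $\sigma=\sigma_0$, $k=p-1$ and
$\kappa=\sigma^2/2p'$. For $L\ge e$ define the radial functions
\[
T=L+|z|,\qquad\phi=(T\ln T)^{1/p},\qquad\Psi=P\phi,\qquad
\Omega=1+\kappa T^{-2}.
\]
Below, $c$, $C$ and the implied constants do not depend on $L$.

For the probability measure $\Psi(x)^{-1}P(x,y)\phi(y)\,d\nu(y)$, the mean of
$u/\phi$ is $v(x)/\Psi(x)$. Hence
\begin{equation}\label{eq:R}
\begin{split}
\mathcal R&:=\iint F\Big(\frac{v(x)}{\Psi(x)},\frac{u(y)}{\phi(y)}\Big)\,
\Omega(x)\Psi(x)^kP(x,y)\phi(y)\,d\nu(x)\,d\nu(y)\\
&\phantom:=\int\Theta|u|^p\,d\nu-\int\Omega|v|^p\,d\nu,
\end{split}
\end{equation}
where $\Theta(z)=\phi(z)^{-k}\int(\Omega\Psi^k)(z+h)\,m(h)\,dh$.

\emph{Estimate for $\Theta$.}
Fix $z\ne0$. Let $A=\phi'(z)/\phi(z)=O(T^{-1})$,
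$B=\phi''(z)/\phi(z)=O(T^{-2})$ and
$\mathcal E=T^{-3}+L^{-1}(1+|z|)^{-6}$. The ratio $\phi(z+h)/\phi(z)$ lies
between $(1+|h|)^{-2}$ and $(1+|h|)^2$, and
\[
\frac{\phi(z+h)}{\phi(z)}=1+Ah+\tfrac12Bh^2+O\big(\mathcal E(1+|h|)^C\big).
\]
For $|h|<|z|$ this is Taylor's formula. For $|h|\ge|z|$ it holds because
$\ln\phi$ has Lipschitz constant $O(1/L)$ and $1+|h|\ge1+|z|$. The density $m$
has finite moments of all orders, with mean $\mu$ and variance $\sigma^2$. Thus
\[
\frac{\Psi(z+h)}{\phi(z)}=1+A(h-\mu)+\tfrac12B\big((h-\mu)^2+\sigma^2\big)
+O\big(\mathcal E(1+|h|)^C\big),
\]
and this ratio and its reciprocal are $O((1+|h|)^2)$. Also
$\Omega(z+h)=\Omega(z)+O(T^{-3}(1+|h|)^C)$. Take the $k$th power and integrate
against $m$:
\[
\Theta=1+\kappa T^{-2}+k\sigma^2\big(B+(\tfrac p2-1)A^2\big)+O(\mathcal E).
\]
Now
\[
B+\Big(\frac p2-1\Big)A^2=\frac2p\,\frac{(\phi^{p/2})''}{\phi^{p/2}}
=-\frac1{2p}\Big(\frac1{T^2}+\frac1{(T\ln T)^2}\Big),
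\]
so $\Theta=1-\kappa(T\ln T)^{-2}+O(\mathcal E)$. For large $L$ the negative term
absorbs $O(T^{-3})$, and
\begin{equation}\label{eq:Theta}
\Theta\le1+CL^{-1}(1+|z|)^{-6}.
\end{equation}

\emph{Use of the support.}
Let $S_j=\{j\le\ln|x|<j+1\}$, so that $\nu(S_j)=\omega$. Let $\alpha_j$ and
$\beta_j$ be the norms in $L^2(S_j,\nu)$ of $|u/\phi|^{p/2}$ and
$|v/\Psi|^{p/2}$. We have $\phi,\Psi\ge\phi(0)$, and $P(x,y)\ge c$ on
$S_i\times S_j$ when $|i-j|\le1$. By \eqref{eq:F} and the triangle inequality
in $L^2(S_i\times S_j)$,
\[
(\beta_i-\alpha_j)^2\le C\phi(0)^{-p}\,\mathcal R,\qquad|i-j|\le1 .
\]
The support condition gives $\beta_0=0$, and so
$\alpha_j^2\le C(1+|j|)^2\phi(0)^{-p}\mathcal R$. Since
$\phi^p\le C(1+|j|)^2\phi(0)^p$ on $S_j$, it follows that
\[
\int(1+|z|)^{-6}|u|^p\,d\nu\le C\sum_j(1+|j|)^{-2}\,\mathcal R\le C\mathcal R .
\]
With \eqref{eq:R} and \eqref{eq:Theta} this gives
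$N_0-\int\Omega|v|^p\,d\nu\ge(1-C/L)\mathcal R$, which is non-negative for large
$L$.

\emph{Optimality.}
Suppose the inequality holds with a constant $\kappa'$. Apply it to $f_\ep$ with
$\zeta$ supported in $z<0$, divide by $\ep$, and use \eqref{eq:test}. In the
limit, $4\kappa\int|g'|^2\ge\kappa'\int g^2/z^2$. The constant $1/4$ in Hardy's
inequality on the half-line is sharp, so $\kappa'\le\kappa$.
\end{proof}

\begin{remarks}
The reduction of Pitt's inequality to convolution on the multiplicative group
goes back to Herbst \cite{H} and Beckner \cite{B95,B08}. For $p=2$, Moroz and
Van Schaftingen \cite{MVS} found exact remainders of a different form, for the
Stein--Weiss inequality of any order and for its combination with the
fractional Hardy inequality. For the $L^p$ Rellich inequality see \cite{SYZ}.
The form $\B_0$ with $p=2$ is the one in Beckner's identity for logarithmic
uncertainty \cite{B12}. The use of $F$ in identities such as \eqref{eq:exact}
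and \eqref{eq:R} follows the Hardy--Stein identities of \cite{BBL} and the
Sobolev--Bregman forms of \cite{BJLP}. The factorization of $G_{c,d}$ is Euler's
product for the beta function. To my knowledge Lemma~\ref{line}, and its use
on each factor, are new.

Stability in weak $L^q$ for Hardy's inequality begins with \cite{CF}. The papers
\cite{BGS,Sa} treat the gradient and the Gagliardo seminorm form of Frank and
Seiringer \cite{FS}, without best constants. The Gagliardo form agrees with the
inequality studied here when $p=2$ and $s<1$, and in that case the exponent $4$
is due to \cite{BGS}. The same paper uses $\sigma_0$, for $p=2$, to normalize a
transform between the local and nonlocal errors. Related interpolation
inequalities, with Lebesgue and Lorentz norms, are due to Dietze and Nam
\cite{DN}.

Logarithmic remainders with best constants are known for the gradient
\cite{BFT} and for integer powers of the Laplacian \cite{TZ,BT,Ba}. For $p=2$
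and $s<1$ the logarithmic remainder is due to Tzirakis \cite{Tz}. For $p=s=2$
the constant of Theorem~\ref{log}, written for $\int|\Delta f|^2$, is the value
$1+n(n-4)/8$ of \cite{TZ}.

Two questions are not settled here. When $p\ne2$ and $s<2$, the best constant
in \eqref{eq:marc} over all $f$ is not determined. It is positive and at most
$K_0$, and by Theorem~\ref{marc}(iii) it can be smaller than $K_0$. Also, the
proof of Theorem~\ref{log} does not give the least admissible $L$.
\end{remarks}

\section*{Appendix}

It remains to prove the representation formula \eqref{eq:exact}.

\begin{proof}
Uniformly for $0\le d\le n$, the function $|\xi|^d\hat f$ decays rapidly and its
derivatives of order $j$ are $O(|\xi|^{-j})$. The standard kernel estimate
\cite[Chapter VI, \S4.4]{St} then gives
$|\Lambda^df|+|x||\nabla\Lambda^df|\le C(1+|x|)^{-n}$. Hence, uniformly in $t$,
\begin{equation}\label{eq:decay}
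|u_t|+|x||\nabla u_t|\le C\,\eta(x),\qquad\eta(x)=\min\{|x|^{b-s},|x|^{-a}\}.
\end{equation}
With $\varrho(x,y)=|x-y|/(|x|+|y|)$, the mean value theorem gives
\begin{equation}\label{eq:lip}
|u_t(x)-u_t(y)|\le C\varrho(x,y)\,\big(\eta(x)+\eta(y)\big).
\end{equation}

Let $J_t(x,y)=\omega^{-1}|x|^{b-t}|y|^{a+t}|x-y|^{-n}$. This kernel is
invariant, and $\int\varrho J_t\,d\nu(y)<\infty$ because $0<a+t<n$. Fix $t<s$.
Since $\gamma_d/d\to1/\omega$ as $d\downarrow0$, dominated convergence gives
\[
\int\varrho\,\big|d^{-1}P_{t,t+d}-J_t\big|\,d\nu(y)\to0 .
\]
The marginals of $P_{t,t+d}$ equal $1$. So \eqref{eq:lip} and Young's
inequality for invariant kernels show that in $L^p(\nu)$
\[
\frac{u_{t+d}(x)-u_t(x)}d\longrightarrow
\int\big(u_t(y)-u_t(x)\big)J_t(x,y)\,d\nu(y).
\]
The right derivative of $N_t$ is therefore
\begin{multline*}
p\,\Re\iint|u_t(x)|^{p-2}\,\overline{u_t(x)}\,\big(u_t(y)-u_t(x)\big)J_t\,d\nu\,d\nu\\
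=\iint\big(|u_t(y)|^p-|u_t(x)|^p\big)J_t\,d\nu\,d\nu-\B_t .
\end{multline*}
All the integrands are bounded by
$C\varrho\,(\eta(x)^p+\eta(y)^p)(J_0+J_s)$, which is integrable. The last double
integral vanishes. Indeed its restriction to $\varrho>\delta$ is zero, since the
truncated kernel has finite and equal marginals, and we may let $\delta\to0$.

Finally, $u_t(x)$ is continuous in $t$, so $N_t$ and $\B_t$ are continuous by
dominated convergence. Hence $N_t$ is continuously differentiable with
derivative $-\B_t$, and \eqref{eq:exact} follows.
\end{proof}

\end{document}
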